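\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Schr\"odinger-Poisson system with steep potential well:\\ droplets and Fekete points\thanks{{\it Mathematics Subject Classification}: 35J60, 35B40, 31C15. {\it Key words}: Schr\"odinger-Poisson, potential well, ground state, droplets, equilibrium measure, Thomson problem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\sc Abstract}: We determine the shape of the ground states of
\[
\left\{\begin{array}{l}
-\Delta u+(1+\mu g(x))u+\lambda\phi u=|u|^{p-1}u,\quad x\in\R^3,\\
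-\Delta\phi=u^2,\quad \phi(x)\to0\ \text{ as }|x|\to\infty,
\end{array}\right.
\]
where $p\in(1,2)$, $\mu$ is large, and $g\geq0$ vanishes on a smooth bounded set $\Omega$. Their existence for small $\lambda$ is due to Jiang and Zhou. We prove that, as $\lambda\to0$, a ground state breaks into $k\sim c\,\Capa(\Omega)\lambda^{-\frac{p-1}{4(2-p)}}$ droplets. After rescaling, every droplet approaches an optimizer of a sharp Coulomb-Sobolev inequality. The droplets are at least $ck^{-1/2}$ apart and are distributed on $\partial\Omega$ according to the equilibrium measure. Through second order, the ground state energy is that of the Fekete problem for point charges, which for a ball is Thomson's problem. In wide wells near the critical coupling, the number of droplets stays finite and their centres converge to Fekete points. We also show that the system has at least $ck^{1/2}$ positive solutions, all local minimizers of the energy, with no assumption on the symmetry or topology of the well.

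\section{Introduction}
The subject of this paper is the Schr\"odinger-Poisson system
\begin{equation}\label{P}
\left\{\begin{array}{l}
-\Delta u+(1+\mu g(x/R))u+\lambda\phi u=|u|^{p-1}u,\quad x\in\R^3,\\
-\Delta\phi=u^2,\quad \phi(x)\to0\ \text{ as }|x|\to\infty,
\end{array}\right.
\end{equation}
with $p\in(1,2)$, $\lambda,R>0$ and $\mu\in(0,+\infty]$. The main case is $R=1$; the parameter $R$ allows us to widen the well. We assume:
\begin{description}
\item $\rm(G_1)$ $0\leq g\in L^\infty(\R^3)$.
\item $\rm(G_2)$ $g=0$ on a nonempty bounded open set $\Omega$ with $C^2$ boundary.
\item $\rm(G_3)$ $g(x)\geq g_0\min\{1,\dist(x,\Omega)\}^a$ for some $a,g_0>0$.
\end{description}
If $\mu=+\infty$, the first equation is posed in $R\Omega$, with $u\in H^1_0(R\Omega)$.

The range $p\in(1,2)$ contains Slater's exponent $5/3$. Without the well, Ruiz \cite{R1} found two positive radial solutions for small $\lambda$, and showed that there is no nontrivial solution for $\lambda\geq1/4$. Jiang and Zhou \cite{JZ} introduced the steep well. For $R=1$, $\lambda$ small and $\mu>\mu_1(\lambda)$ they obtained a ground state, but they could describe the limit $\lambda\to0$ only for $p\geq3$. Later papers on steep wells, such as \cite{ZLZ,SW,Du}, give one or two solutions under other hypotheses.

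The behavior of minimizers as $\lambda\to0$ is the question raised by Ruiz in \cite{R2}. He described the radial minimizers for $p>11/7$. He also proved that minimizers in a ball are not radial, either when $p>11/7$ and $\lambda$ is small, or when $\lambda$ is below a critical value $\lambda_0$ and the ball is large; see \cite{BG} for a related result. To our knowledge, the nonradial minimizers have not been described. The clusters of spikes in \cite{RV} are obtained by perturbation, with a fixed number of spikes, and are not shown to be ground states.

Droplet phases are better understood in sharp interface models. Finitely many droplets are studied in \cite{CP,ABCT}. Diverging numbers of droplets in a neutralizing background are studied by Muratov \cite{M} in the plane and by Kn\"upfer, Muratov and Novaga \cite{KMN} in space. The closest result we know is the two-term energy expansion of Frank, Lewin and Seiringer \cite{FLS} for the dilute liquid drop model, where the second term comes from jellium. Problem (\ref{P}) has no background charge, its droplets have tails, and the limiting charge lives on a surface. Moreover, we have no uniqueness or nondegeneracy theorem for a single droplet, so a Lyapunov-Schmidt reduction is not available.

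We argue by comparison with explicit competitors. First we bound $u$ and $\phi$ uniformly at the scale of one droplet, refining the comparison of $u$ with $\phi$ in \cite[Lemma 3.1]{JZ}. The bound on $\phi$ forces the large values of $u$ into clusters of bounded size. Inserting a droplet gives a lower bound for $\phi$, and cutting out a cluster gives an upper bound for the potential that it feels. Since $\phi$ is superharmonic, the two bounds identify every cluster and separate the clusters. Finally, choosing a random point in each droplet turns the energy into that of point charges. Cutting arguments of this kind go back to \cite{LO,FL}, and superharmonicity was used to separate Fekete points in \cite{Da}. The role of the largest optimal mass, and the passage from unequal to equal charges, have counterparts in \cite{FLS}.

{\bf Notations:} We write $q=p+1$, $G(x)=1/(4\pi|x|)$, $\phi_u=G*u^2$ and $D(\alpha,\beta)=\iint G(x-y)\,d\alpha(x)\,d\beta(y)$. The total mass of a measure $\sigma$ is $|\sigma|$. The energy of (\ref{P}) is
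\[
I(u)=\frac12\int|\nabla u|^2+(1+\mu g(x/R))u^2\,dx+\frac\lambda4D(u^2,u^2)-\frac1q\int|u|^q\,dx .
\]
\begin{definition}
A solution of (\ref{P}) is a critical point of $I$. A ground state is a nontrivial solution of least energy among all nontrivial solutions.
\end{definition}
For a measurable $W:\R^3\to[0,+\infty]$, let $H_W=\{u\in H^1(\R^3):\int Wu^2<\infty\}$ and
\[
J_W(u)=\frac12\int|\nabla u|^2+Wu^2\,dx+\frac14D(u^2,u^2)-\frac1q\int|u|^q\,dx .
\]
Then $I(u)=\varepsilon^{\frac{p-5}{p-1}}J_W(U)$, where
\begin{equation}\label{scale}
\varepsilon=\lambda^{\frac{p-1}{4(2-p)}},\quad L=\frac R\varepsilon,\quad U(x)=\varepsilon^{\frac2{p-1}}u(\varepsilon x),\quad W(x)=\varepsilon^2\big(1+\mu g(x/L)\big).
\end{equation}
Let $\omega_*$ be the least constant $\omega\geq0$ such that $J_\omega\geq0$ on $H^1(\R^3)$, and put $J_*=J_{\omega_*}$. Ruiz's value $\lambda_0$ corresponds to $\varepsilon^2=\omega_*$. The set of optimizers of the sharp inequality $J_*\geq0$ is
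\[
\cO=\{Q\in H^1(\R^3):\ Q\geq0,\ Q\not\equiv0,\ J_*(Q)=0\}.
\]

The equilibrium measure $\nu_\Omega$ is the positive measure on $\partial\Omega$ with $G*\nu_\Omega=1$ on $\overline\Omega$, and $\Capa(\Omega)=|\nu_\Omega|$. The Fekete energies are
\[
E_n=\min\Big\{\sum_{i\neq j}G(\xi_i-\xi_j):\ \xi_1,\dots,\xi_n\in\overline\Omega\Big\},\qquad E_0=E_1=0,
\]
and minimizers are called Fekete points. For $s>0$ we define
\begin{equation}\label{fh}
f(s)=\min_{n\geq0}\Big(\frac{s^2}4E_n-\frac{sn}2\Big),\qquad h(s)=-f(s)-\frac14\Capa(\Omega).
\end{equation}

We can now state the results. The first concerns a single droplet.

\begin{theorem}\label{T1}
Let $p\in(1,2)$. Then $0<\omega_*<\infty$, and $\cO$ is nonempty and compact in $H^1(\R^3)$ up to translations. After a translation, each $Q\in\cO$ satisfies $0<Q\leq Ce^{-c|x|}$, with constants depending only on $p$. In particular $m_*=\max_{Q\in\cO}\int Q^2$ exists and is positive.
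\end{theorem}

Put $\gamma=\omega_*-\varepsilon^2$ and $s=m_*/(\gamma L)$. We consider any sequence of parameters $(\lambda,\mu,R)$ such that
\begin{equation}\tag{A}
\gamma>0,\qquad L\to\infty,\qquad \sup s<\infty,\qquad \mu\,\varepsilon^2L^{-a/2}\to\infty .
\end{equation}
For $\mu$ large this covers three regimes. If $R=1$ and $\lambda\to0$, or if $\lambda<\lambda_0$ is fixed and $R\to\infty$, then $s\to0$. If $\lambda\uparrow\lambda_0$ and $R(\lambda_0-\lambda)$ has a positive finite limit, then $s$ has a positive limit. The constants $c,C>0$ below depend only on $p$, $\Omega$ and $\sup s$.

\begin{theorem}\label{T2}
Assume $p\in(1,2)$, $\rm(G_1)$ to $\rm(G_3)$ and $\rm(A)$. For $L$ large, ground states of (\ref{P}) exist and are exactly the global minimizers of $I$. Let $u\geq0$ be one of them, and let $U$ be given by (\ref{scale}). There are points $x_1,\dots,x_k$, with $1\leq k\leq C/s$, such that the following hold with $d=cL\sqrt s$.
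\begin{description}
\item $\bf(i)$ $|x_i-x_j|\geq2d$ for $i\neq j$, and $U(x)\leq C\max_ie^{-c|x-x_i|}$.
\item $\bf(ii)$ There are $Q_i\in\cO$ such that $\max_i\|U-Q_i(\cdot-x_i)\|_{H^1(B_d(x_i))}\to0$.
\item $\bf(iii)$ $\max_i\dist(x_i,L\Omega)=o(\sqrt L)$. For every $A\geq1$, at most $C/(A^2s)$ of the points satisfy $\dist(x_i,\R^3\setminus L\Omega)\geq Ad$.
\end{description}
\end{theorem}

The next three theorems give the energy, the number of droplets and their positions.

\begin{theorem}\label{T3}
Under the assumptions of Theorem \ref{T2},
\[
\min I=-\lambda^{-\frac1{2-p}}R\,\gamma^2\Big(\frac14\Capa(\Omega)+(1+o(1))\,h(s)\Big),\qquad c\sqrt s\leq h(s)\leq C\sqrt s .
\]
\end{theorem}

\begin{theorem}\label{T4}
If in addition $s\to0$, then $ks\to\Capa(\Omega)$. Both $s\sum_i\delta_{x_i/L}$ and $\gamma^{-1}L^2U(Lx)^2dx$ converge weakly to $\nu_\Omega$, with convergence of the total masses.
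\end{theorem}

\begin{theorem}\label{T5}
If instead $s\to s_\infty>0$, then along a subsequence $k$ is constant and is a minimizing integer in $f(s_\infty)$, and $(x_1/L,\dots,x_k/L)$ converges to a $k$-tuple of Fekete points of $\overline\Omega$.
\end{theorem}

\begin{remark}\label{R1}
Let $R=1$. The number $\mu_1$ of \cite{JZ} is of order $\varepsilon^{-4p}$. Hence, if $a\leq4$, condition $\rm(A)$ holds as $\lambda\to0$ for all $\mu>\mu_1$, and our theorems apply to the ground states found there. In the original variables the droplets have width of order $\varepsilon$ and are at least $c\sqrt\varepsilon$ apart, and
\[
k\sim\frac{\omega_*\Capa(\Omega)}{m_*}\,\lambda^{-\frac{p-1}{4(2-p)}},\qquad \lambda^{\frac{3-p}{2(2-p)}}u^2dx\rightharpoonup\omega_*\nu_\Omega .
\]
Thus, in the limit, all the charge sits on the rim of the well.
\end{remark}

Our last theorem shows that the ground state is one of many stable states.

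\begin{theorem}\label{T6}
Assume $p\in(1,2)$, $\rm(G_1)$ to $\rm(G_3)$, $R=1$, $\mu<\infty$, $\lambda\to0$ and $\mu\varepsilon^{2+a/2}\to\infty$. For $\lambda$ small, (\ref{P}) has at least $c\lambda^{-\frac{p-1}{8(2-p)}}$ positive solutions, no two of which are related by an isometry. Each is a local minimizer of $I$ with respect to the uniform norm.
\end{theorem}

\begin{remark}
We neither use nor prove that the elements of $\cO$ are radial or unique. We also do not decide whether $h(s)/\sqrt s$ converges. For a ball, the order of $h$ is classical, while the constant is the subject of the conjecture on the second term in Thomson's problem; see \cite{KS}.
\end{remark}

\section{The rescaled functional}
From now on $u$ denotes a function in the rescaled variables. In this section and the next, constants depend only on $p$ unless stated otherwise.

\begin{lemma}\label{L21}
We have $0<\omega_*<\infty$. If $W\geq2\omega_*$ outside a ball, then $J_W$ is coercive and weakly lower semicontinuous on $H_W$, and so has a nonnegative minimizer.
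\end{lemma}
{\it Proof.} Write $T=\int|\nabla u|^2$, $D=D(u^2,u^2)$, $M=\int u^2$ and $F=\int|u|^q$. Testing $-\Delta\phi_u=u^2$ with $|u|$ gives Lions' inequality $\int|u|^3\leq\sqrt{TD}$ \cite{Li}. Hence
\[
J_\omega(u)\geq\int\Big(\frac\omega2u^2+\frac1{\sqrt2}|u|^3-\frac1q|u|^q\Big),
\]
which is nonnegative for large $\omega$ because $2<q<3$. For $u_\tau(x)=\tau^2u(\tau x)$ we have
\[
J_\omega(u_\tau)=\tau^3\Big(\frac T2+\frac D4\Big)+\frac{\tau\omega}2M-\frac{\tau^{2q-3}}qF .
\]
Taking $\omega=0$ and $\tau$ small shows that $\omega_*>0$.

Now take $\omega=\omega_*$ and the value $\tau<1$ with $\tau^{4-2q}=3/2$. With $\eta=1-\tau^{6-2q}>0$, the inequality $J_*(u_\tau)\geq0$ reads $F/q\leq(1-\eta)(T/2+D/4)+\frac34\omega_*M$. If $W\geq2\omega_*$ outside the ball $B$, it follows that
\begin{equation}\label{coer}
J_W(u)\geq\eta\Big(\frac T2+\frac D4\Big)+\frac18\int Wu^2-\omega_*\int_Bu^2 .
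\end{equation}
Since $(\int_Bu^2)^2\leq C_BD$, this proves coercivity.

Let $u_n\rightharpoonup u$ in $H_W$. Then $u(u_n-u)\to0$ and $(u_n-u)^2\rightharpoonup0$ in $L^{6/5}$. The Hardy-Littlewood-Sobolev inequality and the Brezis-Lieb lemma give $J_W(u_n)=J_W(u)+J_W(u_n-u)+o(1)$. By (\ref{coer}), $\liminf J_W(u_n-u)\geq0$. $\Box$

\begin{lemma}\label{L22}
$\bf(i)$ For $v_1,\dots,v_n\in H_W$,
\[
J_W\Big(\big(\textstyle\sum_iv_i^2\big)^{1/2}\Big)\leq\displaystyle\sum_iJ_W(v_i)+\frac14\sum_{i\neq j}D(v_i^2,v_j^2).
\]
$\bf(ii)$ Let $\chi_j\geq0$ be finitely many Lipschitz functions with $\sum\chi_j^2=1$, and let $Z$ be the set where none of them equals $1$. If $u\in H_W$ is bounded and $u_j=\chi_ju$, then
\[
J_W(u)\geq\sum_jJ_W(u_j)+\frac14\sum_{i\neq j}D(u_i^2,u_j^2)-C\int_Zu^2,
\]
where $C$ depends only on $p$ and on bounds for $|u|$ and $\sum|\nabla\chi_j|^2$.
\end{lemma}
{\it Proof.} For (i), let $v^2=\sum v_i^2$. Then $|\nabla v|^2\leq\sum|\nabla v_i|^2$ and $v^q\geq\sum|v_i|^q$. For (ii), the exact error term is
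\[
-\frac12\int\sum_j|\nabla\chi_j|^2u^2-\frac1q\int\Big(1-\sum_j\chi_j^q\Big)|u|^q,
\]
and both integrands vanish almost everywhere outside $Z$. $\Box$

\medskip
Fix $\zeta(\tau)=\sin(\frac\pi2\min\{1,\tau^+\})$. Both $\zeta$ and $(1-\zeta^2)^{1/2}$ are Lipschitz. The truncation $v^t(x)=\zeta(t-|x|)v(x)$ is supported in $\overline B_t$. If $0\leq v\leq Ce^{-c|x|}$, then Lemma \ref{L22}(ii) and $J_*\geq0$ give, with new constants,
\begin{equation}\label{trunc}
J_*(v^t)\leq J_*(v)+Ce^{-ct},\qquad 0\leq\int v^2-\int(v^t)^2\leq Ce^{-ct}.
\end{equation}
For $z\in\R^3$ and $O\in SO(3)$ we write $P_{z,O}(x)=P(O(x-z))$.

\begin{lemma}\label{L23}
Let $u\in H_W$ and $b\geq0$, let $P\in H^1(\R^3)\setminus\{0\}$ be supported in $\overline B_t$, and let $W=\omega_*-\gamma$ on $B_t(z)$. If $J_W(u)\leq J_W((u^2+P_{z,O}^2)^{1/2})+b$ for all $O$, then
\[
\phi_u(z)\geq\gamma-\frac{2(J_*(P)+b)}{\int P^2}.
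\]
\end{lemma}
{\it Proof.} By Lemma \ref{L22}(i), $0\leq b+J_*(P)-\frac\gamma2\int P^2+\frac12\int\phi_uP_{z,O}^2$. The average of $P_{z,O}^2$ over $O$ is radial about $z$, and $\phi_u$ is superharmonic. So the average of $\int\phi_uP_{z,O}^2$ is at most $\phi_u(z)\int P^2$. $\Box$

\section{$L^\infty$ estimates and cluster decomposition}
We call $u\in H_W$ a {\it subminimizer} of $J_W$ if $u\geq0$ and $J_W(u)\leq J_W(v)$ for all $v\in H_W$ with $0\leq v\leq u$. Nonnegative minimizers are subminimizers; the wider class is needed in Section 6. Put $\underline W=\min\{W,\omega_*\}$.

\begin{lemma}\label{L31}
There are $M_0,M_1$, depending only on $p$, such that every subminimizer satisfies $u\leq M_0$, $\phi_u\leq M_1$ and, weakly in $\R^3$,
\begin{equation}\label{sub}
-\Delta u+(\underline W+\phi_u)u\leq u^p .
\end{equation}
\end{lemma}
{\it Proof.} Write $\phi=\phi_u$; this function is bounded and continuous. For $0\leq\varphi\in C_0^\infty$ and $\eta>0$, let $\psi=\varphi\min\{1,u/\eta\}$. Then $0\leq u-\tau\psi\leq u$ for small $\tau>0$, so $J_W'(u)\psi\leq0$. Since $\nabla u\cdot\nabla\psi\geq\min\{1,u/\eta\}\nabla u\cdot\nabla\varphi$, letting $\eta\to0$ gives (\ref{sub}). By density, (\ref{sub}) can be tested with any nonnegative $H^1$ function.

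Test (\ref{sub}) and $-\Delta\phi=u^2$ with $w_1=(u-\phi-1)^+$ and subtract:
\[
\int|\nabla w_1|^2\leq\int(u^p-u^2)w_1\leq0 .
\]
Thus $u\leq\phi+1$. Choose $M_0$ with $t^{p-1}\leq t-1$ for $t\geq M_0$. For $w_2=(u-M_0)^+$ we get $\int|\nabla w_2|^2\leq\int(u^{p-1}-\phi)uw_2\leq0$, so $u\leq M_0$.

Finally let $M_1=1+M_0^{p-1}+\frac12M_0^2$ and $w_3=(\phi+\frac12u^2-M_1)^+$. Test (\ref{sub}) with $uw_3$ and the Poisson equation with $w_3$, and add:
\[
\int|\nabla w_3|^2\leq\int(1+u^{p-1}-\phi)u^2w_3\leq0 .
\]
Hence $\phi\leq M_1$. $\Box$

\medskip
In particular $u+M_0^p|x-y|^2/6$ is subharmonic in $x$ for every $y$. We define $u$ at every point as the limit of its means over small balls. Let
\[
\theta=(\omega_*/4)^{\frac1{p-1}},\qquad G^t(x)=\frac1{4\pi\max\{|x|,t\}} .
\]
By Newton's theorem, $(G^t*u^2)(x)$ is the mean of $\phi_u$ over $\partial B_t(x)$.

\begin{lemma}\label{L32}
Let $u\not\equiv0$ be a subminimizer with $\underline W+\phi_u\geq\omega_*/2$. There are points $x_1,\dots,x_k$, numbers $d_i\in(3,+\infty]$ and functions $v_i,\tilde v_i\geq0$ in $H_W$ with $v_i^2+\tilde v_i^2=u^2$, such that:
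\begin{description}
\item $\bf(i)$ $|x_i-x_j|\geq d_i$ for $j\neq i$, $v_i=u$ on $B_{d_i/2-1}(x_i)$, and $d_i=+\infty$ if and only if $k=1$.
\item $\bf(ii)$ $u(x_i)>\theta$, $\int_{B_1(x_i)}v_i^2\geq c$, $v_i\leq Ce^{-c|x-x_i|}$ and $u\leq C\max_ie^{-c|x-x_i|}$.
\item $\bf(iii)$ With $e_i=J_W(\tilde v_i)-J_W(u)\geq0$, we have for all $t>0$
\begin{equation}\label{cut}
e_i+J_W(v_i)+\frac12\int v_i^2\,(G^t*\tilde v_i^2)+\frac c{d_i}{\bf1}_{\{4d_i\leq t\}}\leq Ce^{-ct}.
\end{equation}
\end{description}
In particular, letting $t\to\infty$,
\begin{equation}\label{cut0}
J_W(v_i)+c/d_i\leq0 .
\end{equation}
\end{lemma}
{\it Proof.} {\bf Step 1: decay.} Let $\kappa^2=\omega_*/4$ and $S=\{u>\theta\}$. By (\ref{sub}), $-\Delta u+\kappa^2u\leq M_0^p{\bf1}_S$, and hence $u\leq M_0^p(e^{-\kappa|\cdot|}G)*{\bf1}_S$. In particular $S\neq\emptyset$. For $y\in S$, the mean value inequality on a ball of small fixed radius gives
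\begin{equation}\label{c0}
\int_{B_1(y)}u^2\geq c_0>0 .
\end{equation}
Let $\Sigma$ be a maximal subset of $S$ with mutual distances at least $2$. It is finite by (\ref{c0}), and
\begin{equation}\label{dec}
u(x)\leq Ce^{-\frac\kappa2\dist(x,\Sigma)},\qquad \sum_{y\in\Sigma}\frac1{1+|x-y|}\leq\frac{4\pi}{c_0}\phi_u(x)\leq C .
\end{equation}

{\bf Step 2: clusters.} Let $w\geq3$ be a constant, fixed in Step 3. Join two points of $\Sigma$ when their distance is at most $w$, and let $\Sigma_1,\dots,\Sigma_k$ be the components of this graph. The points of a component can be listed as $y_1,\dots,y_n$ with $|y_j-y_1|\leq(j-1)w$. By (\ref{dec}),
\[
\sum_{j=1}^n\frac1{1+(j-1)w}\leq C .
\]
So the cardinality and diameter of each component are bounded in terms of $p$ and $w$.

Choose $x_i\in\Sigma_i$ and put $\Sigma_i'=\Sigma\setminus\Sigma_i$, $d_i=\dist(\Sigma_i,\Sigma_i')>w$ and
\[
\chi_i(x)=\zeta\big(\dist(x,\Sigma_i')-\dist(x,\Sigma_i)\big),\qquad v_i=\chi_iu,\qquad \tilde v_i=(1-\chi_i^2)^{1/2}u .
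\]
If $k=1$ we take $d_1=+\infty$ and $\chi_1=1$. We have $\chi_i=1$ on $B_1(y)$ for $y\in\Sigma_i$, and $\chi_i=0$ on $B_1(y')$ for $y'\in\Sigma_i'$. Where $\chi_i>0$, we have $\dist(x,\Sigma)=\dist(x,\Sigma_i)$. Now (i) and (ii) follow from (\ref{c0}) and (\ref{dec}).

{\bf Step 3: cutting.} All sums below run over $y\in\Sigma_i$ and $y'\in\Sigma_i'$. Where $0<\chi_i<1$, the distances to $\Sigma_i$ and $\Sigma_i'$ differ by at most $1$. There (\ref{dec}) gives $u^2\leq C\sum e^{-\frac\kappa2(|x-y|+|x-y'|)}$. Integrating and using Lemma \ref{L22}(ii),
\begin{equation}\label{cut1}
e_i+J_W(v_i)+\frac12D(v_i^2,\tilde v_i^2)\leq C_1\sum e^{-\frac\kappa4|y-y'|}.
\end{equation}
We have $G\geq G^t$. If $|y-y'|\leq t/4$, $x\in B_1(y)$ and $x'\in B_1(y')$, then $|x-x'|\leq2|y-y'|\leq t/2$, so $(G-G^t)(x-x')\geq1/(16\pi|y-y'|)$. By (\ref{c0}),
\[
\frac12D(v_i^2,\tilde v_i^2)\geq\frac12\int v_i^2(G^t*\tilde v_i^2)+c_1\sum_{|y-y'|\leq t/4}\frac1{|y-y'|}.
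\]
The constants $c_1,C_1$ do not depend on $w$. Fix $w$ so that $C_1e^{-\kappa\tau/4}\leq c_1/(2\tau)$ for $\tau\geq w$. Then the terms of (\ref{cut1}) with $|y-y'|\leq t/4$ are absorbed by half of the last sum. The remaining terms add up to at most $Ce^{-ct}$, because $\Sigma$ is $2$-separated and $\Sigma_i$ has bounded cardinality. This proves (\ref{cut}). $\Box$

\begin{lemma}\label{L33}
Suppose $0\leq v_n\leq Ce^{-c|x|}$, $\int_{B_1}v_n^2\geq c$ and $J_*(v_n)\to0$. Then a subsequence converges in $H^1(\R^3)$ to an element of $\cO$.
\end{lemma}
{\it Proof.} The sequence is bounded in $H^1$. A subsequence converges to some $Q\not\equiv0$, weakly in $H^1$ and strongly in $L^2\cap L^3$. Every term of $J_*$ except the gradient term converges, so $0\leq J_*(Q)\leq\lim J_*(v_n)=0$. Thus $Q\in\cO$, and the gradient term converges too. $\Box$

\section{Proofs of Theorems \ref{T1} and \ref{T2}}
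{\bf Proof of Theorem \ref{T1}:} Let $\omega_*/2\leq\omega_n<\omega_*$ with $\omega_n\to\omega_*$. Some compactly supported function has $J_{\omega_n}<0$. Let $W_n=\omega_n$ on a ball containing its support, and $W_n=2\omega_*$ elsewhere. By Lemma \ref{L21}, $J_{W_n}$ has a nonzero nonnegative minimizer. Apply Lemma \ref{L32} to it. By (\ref{cut0}),
\[
J_*(v_1)\leq\frac12(\omega_*-\omega_n)\int v_1^2\to0 .
\]
Lemma \ref{L33}, applied to $v_1(\cdot+x_1)$, shows that $\cO\neq\emptyset$.

Every $Q\in\cO$ minimizes $J_*$, so Lemma \ref{L32} applies with $W=\omega_*$. Since $J_*\geq0$, (\ref{cut0}) forces $d_1=+\infty$, that is, $Q=v_1$. The decay follows from Lemma \ref{L32}(ii), and compactness from Lemma \ref{L33}. Finally $Q$ solves $-\Delta Q+(\omega_*+\phi_Q)Q=Q^p$, so it is positive by the strong maximum principle. $\Box$

\medskip
For the rest of the paper we assume (A), take $W$ from (\ref{scale}), and let $L$ be large. Put
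\[
\ell=L\Big(\frac{2\omega_*}{g_0\mu\varepsilon^2}\Big)^{1/a},\qquad K=\{x:\dist(x,L\Omega)\leq\ell\}.
\]
By (A) and $\rm(G_1)$ to $\rm(G_3)$, we have $\ell=o(\sqrt L)$ and
\begin{equation}\label{W}
W=\omega_*-\gamma\ \text{ in }L\Omega,\qquad W\geq\omega_*-\gamma\ \text{ in }K,\qquad W\geq2\omega_*\ \text{ outside }K .
\end{equation}
Fix $Q_*\in\cO$ with $\int Q_*^2=m_*$ and $Q_*\leq Ce^{-c|x|}$. Let $\rho=C_2\log L$, with $C_2$ so large that the errors in (\ref{trunc}) for $t=\rho$ are at most $L^{-3}$, both for $Q_*$ and for the functions $v_i(\cdot+x_i)$ of Lemma \ref{L32}. Finally let $r=\sqrt{L/\gamma}=L\sqrt{s/m_*}$. Then
\begin{equation}\label{sizes}
c/L\leq\gamma\leq\omega_*,\qquad s\geq c/L,\qquad c\sqrt L\leq r\leq CL,\qquad \rho+\ell=o(r).
\end{equation}
Since $\partial\Omega$ is $C^2$, the set $\overline\Omega$ is a union of closed balls of a fixed radius $r_0$ whose interiors lie in $\Omega$.

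\begin{lemma}\label{L41}
Let $u\not\equiv0$ be a subminimizer of $J_W$, and let $0\leq\beta\leq\omega_*/4$. Suppose that $\phi_u(z)\geq\gamma-\beta$ whenever $B_\rho(z)\subset L\Omega$. Then Lemma \ref{L32} applies to $u$. For any decomposition given by that lemma, and with $t_i=\max\{r,\dist(x_i,\R^3\setminus L\Omega)\}$,
\begin{equation}\label{key}
e_i+J_*(v_i)+\frac c{d_i}{\bf1}_{\{16d_i\leq t_i\}}\leq\frac\beta2\int v_i^2+\frac C{t_i}.
\end{equation}
\end{lemma}
{\it Proof.} Given $x$, choose $B_{r_0L}(z)\subset L\Omega$ with $|x-z|\leq r_0L+\dist(x,L\Omega)$. We have $\phi_u\geq\gamma-\beta$ on $B_{r_0L-\rho}(z)$. Outside this ball, the minimum principle gives $\phi_u\geq(\gamma-\beta)^+(r_0L-\rho)/|\cdot-z|$. Therefore
\begin{equation}\label{low}
\phi_u(x)\geq\gamma-\beta-\frac{\gamma}{r_0L}\big(\rho+\dist(x,L\Omega)\big)\qquad\text{for all }x\in\R^3 .
\end{equation}
With (\ref{W}) this gives $\underline W+\phi_u\geq\omega_*/2$, so Lemma \ref{L32} applies.

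Let $t=t_i/4$. We claim that
\begin{equation}\label{claim}
W-\omega_*+G^t*u^2\geq-\beta-C/t\qquad\text{in }B_t(x_i).
\end{equation}
Outside $K$ this is clear from (\ref{W}), so let $x\in K\cap B_t(x_i)$. If $t_i=r$, we average (\ref{low}) over $\partial B_t(x)$ and use $\gamma(\rho+\ell+t)/L\leq C\gamma r/L=C/r$. If $t_i>r$, every point of $\partial B_t(x)$ is at distance at least $t_i/2\geq\rho$ from $\R^3\setminus L\Omega$, and the hypothesis applies directly. This proves (\ref{claim}).

Outside $B_t(x_i)$, the left side of (\ref{claim}) is at least $-\omega_*$, and $v_i^2$ has mass at most $Ce^{-ct}$. Also $G^t*\tilde v_i^2\geq G^t*u^2-C/t$, because $\int v_i^2\leq C$. Hence
\[
J_W(v_i)+\frac12\int v_i^2(G^t*\tilde v_i^2)\geq J_*(v_i)-\frac\beta2\int v_i^2-\frac Ct .
\]
Inserting this in (\ref{cut}) gives (\ref{key}). $\Box$

\medskip
{\bf Proof of Theorem \ref{T2}:} By (\ref{W}) and Lemma \ref{L21}, $J_W$ has a minimizer. Let $u\geq0$ be any minimizer. Lemma \ref{L23}, with $P=Q_*^\rho$ and $b=0$, gives $\phi_u(z)\geq\gamma-CL^{-3}>0$ whenever $B_\rho(z)\subset L\Omega$. So $u\not\equiv0$, and the ground states are exactly the minimizers.

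Apply Lemma \ref{L41} with $\beta=CL^{-3}$. Since $t_i\leq CL$, the right side of (\ref{key}) is at most $C/t_i$. Therefore
\begin{equation}\label{sep}
J_*(v_i)\leq C/r,\qquad d_i\geq ct_i\geq cr .
\end{equation}
Take $d$ to be a small multiple of $r$ with $d\leq d_i/2-1$ for all $i$. Then (i) follows from Lemma \ref{L32}, and $u=v_i$ on $B_d(x_i)$. By (\ref{sep}) and Lemma \ref{L33}, the $H^1$ distance from $v_i(\cdot+x_i)$ to $\cO$ tends to zero uniformly in $i$. This proves (ii), and also
\begin{equation}\label{mass}
\max_i\int v_i^2\leq m_*+o(1).
\end{equation}

By (\ref{cut0}) and $J_*\geq0$, we have $\int(W-\omega_*)v_i^2\leq0$. With (\ref{W}) and $\gamma\leq\omega_*$, this gives
\begin{equation}\label{half}
\int_Kv_i^2\geq\frac12\int v_i^2\geq c .
\end{equation}
By the decay of $v_i$, it follows that $\dist(x_i,L\Omega)\leq\ell+C$.

For $r\leq\tau\leq CL$, consider the points $x_i$ with $\tau\leq t_i<2\tau$. They lie within $C\tau$ of $L\partial\Omega$, in a set of volume at most $CL^2\tau$, and they are $c\tau$-separated by (\ref{sep}). So there are at most $C(L/\tau)^2$ of them. Summing over dyadic $\tau$, and using $(L/r)^2=m_*/s$, we get $k\leq C/s$ and the rest of (iii). $\Box$

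\section{Proofs of Theorems \ref{T3} to \ref{T5}}
For a finite family $\sigma=(\sigma_i)$ of finite positive measures on $\overline\Omega$, put
\[
\cE(\sigma)=\frac14\sum_{i\neq j}D(\sigma_i,\sigma_j)-\frac12\sum_i|\sigma_i| .
\]
The following facts about point charges are proved in the Appendix.

\begin{lemma}\label{L51}
$\bf(i)$ Suppose $|\sigma_i|\leq s$ for all $i$, and let $0<\eta<1/2$. Let $\mathcal P$ be a possibly empty family of disjoint pairs $\{i,j\}$ with $\eta s\leq|\sigma_i|,|\sigma_j|\leq(1-\eta)s$. Then
\[
\cE(\sigma)\geq f(s)+\frac{\eta^2}2\sum_{\{i,j\}\in\mathcal P}D(\sigma_i,\sigma_j).
\]
$\bf(ii)$ $h(s)\leq h(ts)\leq t^2h(s)$ for $t\geq1$.

\noindent$\bf(iii)$ For $s$ in a bounded set, $c\sqrt s\leq h(s)\leq C\sqrt s$, and every minimizing $n$ in (\ref{fh}) satisfies $s^2E_n\leq2sn\leq C$.
\end{lemma}

Let $X$ be the gradient of the signed distance to $\partial\Omega$ (positive outside), multiplied by a cutoff function of that distance which equals $1$ near $\partial\Omega$. For small $t\geq0$, the map $\Psi_t(x)=x-tX(x)$ sends $\{\dist(\cdot,\Omega)\leq t\}$ into $\overline\Omega$, and sends $\overline\Omega$ into $\{z:B_t(z)\subset\Omega\}$. Moreover,
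\begin{equation}\label{Psi}
|\Psi_t(x)-x|\leq t,\qquad|\Psi_t(x)-\Psi_t(y)|\geq(1-Ct)|x-y| .
\end{equation}

{\bf Proof of Theorem \ref{T3}:} Put $\mathfrak e=\min J_W/(\gamma^2L)$. By (\ref{scale}), $\min I=\lambda^{-1/(2-p)}R\gamma^2\mathfrak e$. In view of Lemma \ref{L51}(iii), it suffices to prove $\mathfrak e=f(s)+o(\sqrt s)$. By (\ref{sizes}), each of $\rho/L$, $\ell/L$ and $L^{-2}$ is $o(\sqrt s)$.

{\bf Upper bound.} Let $\xi_1,\dots,\xi_n$ realize $f(s)$, let $z_j=L\Psi_{\rho/L}(\xi_j)$, and let $P=Q_*^\rho$. Apply Lemma \ref{L22}(i) to the functions $P_{z_j,O_j}$, and average over independent rotations $O_j$. By Newton's theorem, the mean interaction of two of them is at most $m_*^2G(z_i-z_j)$. Hence
\[
\min J_W\leq n\Big(CL^{-3}-\frac{\gamma m_*}2\Big)+\frac{m_*^2}{4L}\Big(1+\frac{C\rho}L\Big)E_n .
\]
By Lemma \ref{L51}(iii), this gives $\mathfrak e\leq f(s)+o(\sqrt s)$.

{\bf Lower bound.} Let $u\geq0$ be a minimizer. Put $\chi_i=\zeta(d-|x-x_i|)$ for $1\leq i\leq k$, $\chi_0=(1-\sum_{i\geq1}\chi_i^2)^{1/2}$ and $u_i=\chi_iu$. Since $d\geq c\sqrt L$ and $k\leq CL$, Theorem \ref{T2}(i) gives
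\begin{equation}\label{out}
\int_{\{\chi_0>0\}}u^2\leq L^{-3}.
\end{equation}
For $i\geq1$, let $\sigma_i$ be the image of the measure $(\gamma L)^{-1}u_i^2{\bf1}_K\,dx$ under $x\mapsto\Psi_{\ell/L}(x/L)$. It is a measure on $\overline\Omega$. By (\ref{mass}) and (\ref{half}), there is $s'=(1+o(1))s$, with $s'\geq s$, such that
\begin{equation}\label{sig}
cs'\leq|\sigma_i|\leq s' .
\end{equation}
We apply Lemma \ref{L22}(ii), and use $J_*(u_i)\geq0$, (\ref{W}), (\ref{Psi}) and (\ref{out}). With $Y=\sum_{i\geq1}\int_{\R^3\setminus K}u_i^2$, we obtain
\[
\mathfrak e\geq\frac{1-C\ell/L}4\sum_{i\neq j}D(\sigma_i,\sigma_j)-\frac12\sum_i|\sigma_i|+\frac{\omega_*Y}{2\gamma^2L}-CL^{-2}.
\]
Since $\mathfrak e<0$ and $\sum|\sigma_i|\leq ks'\leq C$, the double sum is bounded. Thus $\mathfrak e\geq\cE(\sigma)+\omega_*Y/(2\gamma^2L)-o(\sqrt s)$. On the other hand, Lemma \ref{L51} gives $\cE(\sigma)\geq f(s')=f(s)-o(\sqrt s)$. Combining these with the upper bound,
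\begin{equation}\label{tight}
\mathfrak e=f(s)+o(\sqrt s),\qquad\cE(\sigma)=f(s')+o(\sqrt s),\qquad Y=o(\gamma L).\qquad\Box
\end{equation}

{\bf Proof of Theorem \ref{T4}:} Let $\nu$ be a weak limit of $\sum\sigma_i$ along a subsequence. For $M>0$ and $G_M=\min\{G,M\}$,
\[
\sum_{i\neq j}D(\sigma_i,\sigma_j)\geq\sum_{i,j}\iint G_M(x-y)\,d\sigma_i\,d\sigma_j-CMs' .
\]
Pass to the limit and then let $M\to\infty$. Since $f(s')\to-\frac14\Capa(\Omega)$, (\ref{tight}) gives
\[
\frac14D(\nu-\nu_\Omega,\nu-\nu_\Omega)=\frac14D(\nu,\nu)-\frac12|\nu|+\frac14\Capa(\Omega)\leq0 .
\]
So $\sum\sigma_i\rightharpoonup\nu_\Omega$. The assertion about $\gamma^{-1}L^2U(Lx)^2dx$ now follows from (\ref{Psi}), (\ref{out}) and $Y=o(\gamma L)$.

Each $\sigma_i$ is supported within $Cd/L\to0$ of $x_i/L$. The other assertions will therefore follow once we show that
\begin{equation}\label{full}
\sum_i\big(s'-|\sigma_i|\big)\to0 .
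\end{equation}
Fix a small $\eta>0$ and a large $A$, and call $i$ {\it light} if $|\sigma_i|\leq(1-\eta)s'$. By Theorem \ref{T2}(iii), all but $C/(A^2s)$ of the centres lie within $Ad$ of $L\partial\Omega$. This layer is covered by at most $C/(A^2s)$ disjoint cubes of side $Ad$. Pair the light indices within each cube, leaving at most one unpaired.

By (\ref{sig}), each pair has $D(\sigma_i,\sigma_j)\geq cs^{3/2}/A$. By Lemma \ref{L51}(i) with $s'$, and by (\ref{tight}), the number of pairs is $o(1/s)$. So there are at most $C/(A^2s)+o(1/s)$ light indices, and the sum in (\ref{full}) is at most $C\eta+CA^{-2}+o(1)$. As $\eta$ and $A$ are arbitrary, (\ref{full}) follows. $\Box$

\medskip
{\bf Proof of Theorem \ref{T5}:} Now $k$ is bounded and $d\geq cL$. Along a subsequence, $k$ is constant, the points $x_i/L$ converge to distinct points $\xi_i\in\overline\Omega$, and $\sigma_i\rightharpoonup\pi_is_\infty\delta_{\xi_i}$ with $0<\pi_i\leq1$. The function $f$ is continuous by Lemma \ref{L51}(ii). So (\ref{tight}) and lower semicontinuity give
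\begin{equation}\label{fin}
\frac{s_\infty^2}4\sum_{i\neq j}\pi_i\pi_jG(\xi_i-\xi_j)-\frac{s_\infty}2\sum_i\pi_i\leq f(s_\infty).
\end{equation}
Keep each $\xi_i$ independently with probability $\pi_i$, and give the kept points the charge $s_\infty$. The energy of this random configuration is always at least $f(s_\infty)$, and its mean is the left side of (\ref{fin}). Hence every configuration of positive probability has energy $f(s_\infty)$. This applies to $(\xi_1,\dots,\xi_k)$, which proves the theorem. $\Box$

\begin{remark}
If $s\to0$, no ground state is axially symmetric. Indeed, the circle through $x_i$ would consist of points $y$ with $\int_{B_1(y)}U^2\geq c$. By Theorem \ref{T2}(i) its radius would be bounded. All centres would then stay near the axis, contrary to Theorem \ref{T4}. For a ball and $\mu=+\infty$, this strengthens \cite[Theorem 1.7]{R2} and removes the restriction $p>11/7$ from its second case.
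\end{remark}

\begin{remark}
Let $\Omega$ be the unit ball. Since $\sum_{i<j}|\xi_i-\xi_j|^2\leq n^2$, Jensen's inequality shows that for $2\leq n\leq4$ the Fekete points are the vertices of an inscribed regular simplex. Thus $2\pi E_2=\frac12$, $2\pi E_3=\sqrt3$ and $2\pi E_4=\frac32\sqrt6$. Averaging over subsets of four points gives $E_n\geq n(n-1)E_4/12$ for $n\geq4$. It follows that $n=4$ is the only minimizer in $f(2\pi)$. So if $s\to2\pi$, the ground states have exactly four droplets, which approach the vertices of a regular tetrahedron.
\end{remark}

\section{Many positive solutions of (\ref{P})}
We charge a fee $b$ for each droplet and minimize the resulting energy. The fee changes the number of droplets but does not enter the equation.

Let $\Lambda$ be a large constant. For $v\in H_W$, let $N(v)$ be the least number of closed balls of radius $\Lambda$ outside which $|v|\leq\theta$ almost everywhere, and let $N(v)=+\infty$ if no finite family will do. This number is nondecreasing in $|v|$ and invariant under isometries. It is also weakly lower semicontinuous: along a subsequence, the functions converge almost everywhere and each centre converges or leaves every compact set. By Lemma \ref{L21}, for each $b>0$ the functional $J_W+bN$ has a nonnegative minimizer. By the monotonicity of $N$, every such minimizer is a subminimizer of $J_W$.

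\begin{lemma}\label{L61}
Assume the hypotheses of Theorem \ref{T6}. There are constants $\Lambda$ and $b_0>0$ such that the following holds for $\lambda$ small and $0<b\leq b_0$. Every nonnegative minimizer $u$ of $J_W+bN$ is a positive critical point of $J_W$, and a local minimizer of $J_W$ in the uniform norm. Moreover, any decomposition of $u$ given by Lemma \ref{L32} satisfies
\begin{equation}\label{fee}
b\leq e_1\leq b+C/r .
\end{equation}
\end{lemma}
{\it Proof.} For $\lambda$ small we have $\gamma\geq\omega_*/2$ and $\rho\geq\Lambda$. Inserting a copy of $Q_*^\Lambda$ increases $N$ by at most one. So Lemma \ref{L23} gives $\phi_u(z)\geq\gamma-\beta_0$ whenever $B_\rho(z)\subset L\Omega$, with $\beta_0=C(b+e^{-c\Lambda})$. For $\Lambda$ large and $b_0$ small, it follows that $u\not\equiv0$ and that Lemma \ref{L41} applies. It gives
\begin{equation}\label{rough}
J_*(v_i)\leq C(\beta_0+1/r),\qquad d_i\geq\frac c{\beta_0+1/r}.
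\end{equation}
The constants here and in Lemma \ref{L32} do not depend on $\Lambda$. We may therefore choose $\Lambda$ large, and then $b_0$ and $\lambda$ small, so that $d_i\geq2\Lambda+2$ and
\begin{equation}\label{slack}
u\leq\theta/2\ \text{ outside }\textstyle\bigcup_iB_\Lambda(x_i),\qquad v_i\leq\theta/2\ \text{ outside }B_\Lambda(x_i).
\end{equation}
Then $N(u)\leq k$. Since $u(x_i)>\theta$ and the $x_i$ are more than $2\Lambda$ apart, in fact $N(u)=k$.

If $v\in H_W$ and $\|v-u\|_\infty\leq\theta/2$, then $N(v)\leq k$ by (\ref{slack}), and so $J_W(v)\geq J_W(u)$. Thus $u$ is a local minimizer in the uniform norm, and hence a critical point. It is positive by the strong maximum principle.

Since $\tilde v_1$ vanishes on $B_\Lambda(x_1)$, we have $N(\tilde v_1)\leq k-1$. Minimality gives $e_1\geq b$.

For the upper bound we insert a copy of the first droplet itself. Let $P=(v_1(\cdot+x_1))^\rho$. By (\ref{slack}), $N((u^2+P_{z,O}^2)^{1/2})\leq k+1$. Lemma \ref{L23} and (\ref{trunc}) then give the hypothesis of Lemma \ref{L41} with
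\[
\beta=\frac{2(J_*(v_1)+b)}{\int v_1^2}+CL^{-3}.
\]
By (\ref{rough}), the choices above can be made so that $\beta\leq\omega_*/4$. With this $\beta$, the term $J_*(v_1)$ cancels in (\ref{key}), leaving $e_1\leq b+C/r$. $\Box$

\medskip
{\bf Proof of Theorem \ref{T6}:} For each $b\in(0,b_0]$, choose a nonnegative minimizer $u_b$ of $J_W+bN$. Suppose that $b<b'$ and $N(u_b)=N(u_{b'})$. Minimality gives $J_W(u_b)=J_W(u_{b'})$, so $u_b$ also minimizes $J_W+b'N$. Applying (\ref{fee}) with both fees to one decomposition of $u_b$, we get $b'\leq b+C/r$.

Thus fees that differ by more than $C/r$ give solutions with different values of $N$. The interval $(0,b_0]$ contains at least $cr$ such fees, and $r\geq c\sqrt L=c\lambda^{-\frac{p-1}{8(2-p)}}$. Returning to the original variables by (\ref{scale}) completes the proof. $\Box$

\section{Appendix}
{\bf Proof of Lemma \ref{L51}:} Write $\Capa=\Capa(\Omega)$. Since $E_n\geq n(n-1)/(4\pi\operatorname{diam}\Omega)$, the minimum in (\ref{fh}) exists. As $f\leq0$, every minimizing $n$ satisfies $s^2E_n\leq2sn$, and hence $sn\leq s+8\pi\operatorname{diam}\Omega$.

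$\bf(i)$ We may assume that $\cE(\sigma)<\infty$ and that no $\sigma_i$ vanishes. Put $\pi_i=|\sigma_i|/s$. Let $X_i$ be independent random points with laws $\sigma_i/|\sigma_i|$. Independently of these, let $b_i\in\{0,1\}$ be random variables with means $\pi_i$. We take the $b_i$ independent, except that the two variables of each pair in $\mathcal P$ have covariance $-\eta^2$. This is possible because $\pi_i\pi_j$ and $(1-\pi_i)(1-\pi_j)$ are at least $\eta^2$. Then
\[
f(s)\leq\mathbb E\Big[\frac{s^2}4\sum_{i\neq j}b_ib_jG(X_i-X_j)-\frac s2\sum_ib_i\Big]
=\cE(\sigma)-\frac{\eta^2}2\sum_{\{i,j\}\in\mathcal P}\frac{D(\sigma_i,\sigma_j)}{\pi_i\pi_j},
\]
and (i) follows since $\pi_i\pi_j\leq1$.

$\bf(ii)$ Applying (i) to point masses shows that $f$ is nonincreasing, so $h$ is nondecreasing. Let $\xi_1,\dots,\xi_n$ realize $f(ts)$. Adding a point $x\in\overline\Omega$ cannot lower the energy, so $ts\sum_jG(x-\xi_j)\geq1$ on $\overline\Omega$. Integration against $\nu_\Omega$ gives $tsn\geq\Capa$. Using the same points for $f(s)$,
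\[
f(s)\leq t^{-2}f(ts)-\frac{tsn}2(t^{-1}-t^{-2})\leq t^{-2}f(ts)-\frac{\Capa}2(t^{-1}-t^{-2}).
\]
Equivalently, $h(s)\geq t^{-2}h(ts)-\frac14\Capa\,(1-t^{-1})^2$. Apply this $j$ times with $t^{1/j}$ in place of $t$. The accumulated error is at most $\frac j4\Capa\,(1-t^{-1/j})^2$, which tends to zero as $j\to\infty$.

$\bf(iii)$ Cover $\partial\Omega$ by at most $C/s$ disjoint cubes of side $\sqrt s$. Split the part of $\nu_\Omega$ in each cube into as few measures of mass at most $s$ as possible. This writes $\nu_\Omega=\sum\sigma_i$ with at most $C/s$ terms. By (i) and the Cauchy-Schwarz inequality,
\[
f(s)\leq-\frac{\Capa}4-\frac14\sum_iD(\sigma_i,\sigma_i)\leq-\frac{\Capa}4-\frac c{\sqrt s}\sum_i|\sigma_i|^2\leq-\frac{\Capa}4-c\sqrt s .
\]

For the opposite bound we use Onsager's smearing argument. Let $\xi_1,\dots,\xi_n$ realize $f(s)$, and let $\nu$ be the sum of the uniform measures of mass $s$ on the spheres $\partial B_t(\xi_j)$. By Newton's theorem,
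\[
D(\nu,\nu)\leq s^2E_n+\frac{ns^2}{4\pi t}.
\]
The barrier used for (\ref{low}) gives $G*\nu_\Omega\geq1-t/r_0$ on the support of $\nu$. Hence
\[
D(\nu,\nu)\geq2D(\nu,\nu_\Omega)-\Capa\geq2ns(1-t/r_0)-\Capa .
\]
Therefore $h(s)\leq nst/(2r_0)+ns^2/(16\pi t)$. Taking $t=\sqrt s$ and using $ns\leq C$ gives $h(s)\leq C\sqrt s$. $\Box$

\end{document}
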